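# Feedback at Most Doubles the Capacity of Channels with Input Memory and Transmission Cost: Sharp Multiplicative and Additive Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Finite Transmission Feedback Information (FTFI) capacity $C_n^{FB}$ of a channel with memory is compared with its capacity without feedback, $C_n$. It is proved that
$$C_n^{FB}\le 2\,C_n$$
for every channel $\{\mathbf P_{B_i|A^i}: i=0,\dots,n\}$, whatever the alphabets, the dependence on past inputs and the input constraints. The theorem of Pinsker and Ebert is the case of additive Gaussian noise under an average power constraint. For channels that also depend on past outputs the factor is $1+\eta$, where $\eta$ measures how much the output history can change the information carried by one channel use. Both factors are optimal.

The largest additive gain is also identified. If the noise enters through a kernel $W$, feedback adds at most
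$$\Delta(W)=\sup_{\mathbf P_X,\ \mathbf P_{U|X,Y}}\big\{I(U;Y')-I(U;Y)\big\}$$
per channel use, where $Y$ and $Y'$ are conditionally independent outputs of $W$ with input $X$. This single-letter formula is the exact supremum of the gain whenever $W$ has infinite unconstrained capacity. For Gaussian noise it equals the half bit of Cover and Pombra.

The method runs a feedback strategy against a simulated channel and sends the resulting inputs in open loop. A variational equality supplies the cost functions that make the bounds tight.

## I. Introduction

A channel with memory is a sequence of conditional distributions $\{Q_i(db_i|b^{i-1},a^i): i=0,\dots,n\}$, with inputs $a^i=(a_0,\dots,a_i)$ and outputs $b^i=(b_0,\dots,b_i)$. Two extremum problems are attached to it:
$$C_n^{FB}\triangleq\sup I(A^n\to B^n),\qquad I(A^n\to B^n)\triangleq\sum_{i=0}^n I(A^i;B_i|B^{i-1}),\tag{1}$$
$$C_n\triangleq\sup I(A^n;B^n).\tag{2}$$
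The supremum in (1) is over strategies $P=\{P_i(da_i|a^{i-1},b^{i-1})\}$. The supremum in (2) is over strategies that do not depend on the outputs. Both are subject to a transmission cost constraint
$$\frac1{n+1}\,\mathbf E\sum_{i=0}^n\gamma_i(A^i)\le\kappa,\qquad \gamma_i\in[0,\infty].\tag{3}$$
The value $\infty$ expresses hard constraints, such as peak or run-length constraints. The capacities per unit time are
$$C^{FB}\triangleq\liminf_{n\to\infty}\frac{C_n^{FB}}{n+1},\qquad C\triangleq\liminf_{n\to\infty}\frac{C_n}{n+1}.$$

No feedback code achieves a rate above $C^{FB}$ [2]. The upper bounds of this paper therefore hold for operational capacities whenever $C$ is achievable without feedback. This is so, for example, for time-invariant finite-alphabet channels with finite input memory [3]. The examples that establish sharpness are operational as well.

Kourtellaris and Charalambous [1] used stochastic control and a variational equality to reduce (1) to a Markov decision problem when the memory lies in past outputs. They set aside memory in past inputs, and asked whether such methods can be brought to bear on (2).

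For channels with input memory, (1) and (2) are known explicitly only in special cases, and a basic question is how far apart they can be. There is a classical answer for one family. For additive Gaussian noise with any covariance, under an average power constraint,
$$C^{FB}\le 2C,\qquad C^{FB}\le C+\tfrac12\log2.\tag{4}$$
The proofs in [5] use the optimality of Gaussian inputs and determinant inequalities. They do not apply to finite constellations, peak constraints, nonlinear intersymbol interference or non-Gaussian noise.

This paper shows that the first inequality in (4) needs none of the Gaussian structure, and finds the quantity that replaces the half bit for other noise.

### A. Literature Review of Feedback Gains for Channels with Memory

Shannon [6] proved that feedback does not increase the capacity of a memoryless channel. He remarked that the same should hold when the transmitter can compute the channel state from its inputs. Shaviv, Özgür and Permuter [7] gave a counterexample to that remark.

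Feedback capacities of particular channels with input memory have been computed by dynamic programming, for example by Yang, Kavčić and Tatikonda [8] and by Sabag, Permuter and Kashyap [9]. The monograph [10] surveys this work. For memory in past outputs, Zhang, Chen and Wang [11] recently identified a family of channels with no feedback gain.

The factor two in (4) is due to Pinsker and Ebert [4], and the half bit to Cover and Pombra [5]. These are the results closest to the present ones. Refinements are given by Dembo [12] and by Chen and Yanagi [13]; see also Ihara [14]. The feedback capacity of stationary Gaussian channels is treated by Kim [15] and by Fay and Sabag [16]. These bounds and formulas rest on quadratic costs and Gaussian extremality. A comparable bound for general channels with input memory does not seem to have been known.

Several ideas used here have precedents.

- Simulating the observations of an adaptive policy is used by Gupta, Nagarajan and Singla [17] in stochastic probing. Bradac, Singla and Zuzic [18] obtain from it an optimal adaptivity gap of two for submodular objectives. Theorem III.1 is an information-theoretic relative of that result.
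- Adjoining an artificial output is a standard device in network converses; see [19].
- The telescoping in Theorem III.2 is that of Csiszár and Körner [20], and $\Delta(W)$ has the form of the one-way secret key rate of Ahlswede and Csiszár [21].
- Divergences are used as cost functions by Gastpar, Rimoldi and Vetterli [22].

### B. Discussion of Main Results and Methodology

Besides general channels, two classes are considered:
$$\text{Class 1.}\quad Q_i(db_i|b^{i-1},a^i)=Q_i(db_i|a^i),$$
$$\text{Class 2.}\quad Q_i(db_i|b^{i-1},a^i)=W(db_i|x_i),\quad x_i=\varphi_i(a^i).$$
In Class 2, $W$ is a fixed *noise kernel* and the maps $\varphi_i$ are arbitrary.

A causal and causally invertible transformation of the outputs changes neither (1) nor (2). Hence Class 2 covers the autoregressive models
$$B_i=f_i(B^{i-1})+\varphi_i(A^i)+Z_i$$
with independent and identically distributed $Z_i$ of any law. After whitening by a Cholesky factor, it also covers additive Gaussian noise with any nonsingular covariance.

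**1) Multiplicative gain.** Every Class 1 channel satisfies $C^{FB}\le2C$, and every channel satisfies $C^{FB}\le(1+\eta)C$ (Theorem III.1). Neither factor can be lowered. The factor two is approached by time-invariant finite-alphabet channels with finite memory and no cost (Theorem III.4).

**2) Additive gain.** Every Class 2 channel satisfies $C^{FB}\le C+\Delta(W)$ (Theorem III.2). The bound is exact if $W$ has infinite capacity. For any other $W$ it becomes exact when a large noiseless component is added (Theorem III.3).

**3) Particular noise kernels.** Section IV gives the following bounds, valid for all maps $\varphi_i$ and all costs. Each is optimal for its kernel.

| Noise kernel | Optimal bound |
|---|---|
| Erasure with probability $\delta$ | $C^{FB}\le(1+\delta)\,C$ |
| Additive Gaussian | $e^{2C^{FB}}-1\le2\,(e^{2C}-1)$ |
| Any kernel containing a regular one-parameter family | $C^{FB}\le2C$ |

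The method has two steps. In Step 1, a feedback strategy is turned into an open-loop input with the same distribution, and the two information rates are compared. In Step 2, any pair of rates obtained in this way is realized by a cost function, which proves sharpness.

## II. Directed Information and the Open-Loop Copy

All alphabets are Polish spaces, all maps are measurable, and logarithms are natural. Initial data are fixed and absorbed into the kernels. For a distribution $\nu$ and a kernel $K$, the mutual information between input and output is written $I(\nu,K)$. The kernel $K\otimes K'$ produces two conditionally independent outputs from one input, so that
$$I(\nu,K\otimes K')\le I(\nu,K)+I(\nu,K').\tag{5}$$

### A. Two Representations of Directed Information

Every strategy can be realized as $A_i=g_i(\Theta,B^{i-1})$, where $\Theta$ is a vector of independent uniform variables drawn in advance. Given $(\Theta,B^{i-1})$, the law of $B_i$ is $Q_i(\cdot|B^{i-1},A^i)$. Hence $I(\Theta;B_i|B^{i-1})=I(A^i;B_i|B^{i-1})$, and
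$$I(A^n\to B^n)=I(\Theta;B^n).\tag{6}$$

The variational equality [1, Theorem II.1] states that, for any kernels $\Pi_i(db_i|b^{i-1})$,
$$I(A^n\to B^n)\le\sum_{i=0}^n\mathbf E\,D\big(Q_i(\cdot|B^{i-1},A^i)\,\big\|\,\Pi_i(\cdot|B^{i-1})\big).\tag{7}$$
Equality holds when $\Pi_i$ is the conditional law of $B_i$ given $B^{i-1}$. Without feedback, directed information equals mutual information [2].

### B. The Open-Loop Copy

**Definition II.1** (Open-loop copy). Given a strategy $P$, let $(A^n,B^n,V^n)$ have the law
$$\bigotimes_{i=0}^n\Big(P_i(da_i|a^{i-1},b^{i-1})\otimes Q_i(db_i|b^{i-1},a^i)\otimes Q_i(dv_i|v^{i-1},a^i)\Big).\tag{8}$$
The sequence $V^n$ is the *open-loop copy* of the output. Define
$$R(P)\triangleq I(A^n\to B^n),\qquad J(P)\triangleq I(A^n;V^n).$$

The first two factors in (8) do not involve $v^n$. Thus $(A^n,V^n)$ is an input and output pair of the same channel used without feedback. The constraint (3) depends only on the law of $A^n$, so
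$$J(P)\le C_n\quad\text{for every strategy }P\text{ that satisfies (3)}.\tag{9}$$
A transmitter without feedback can generate this input by simulating $B^n$.

**Definition II.2** (Output memory coefficient). For an output history $b=b^{i-1}$, let $Q_i^b$ be the kernel $a^i\mapsto Q_i(\cdot|b^{i-1},a^i)$. Let $\eta\ge1$ be the least number such that
$$I(\nu,Q_i^b)\le\eta\,I(\nu,Q_i^v)$$
for all $i$, all output histories $b$ and $v$, and all laws $\nu$ of $A^i$. Set $\eta=\infty$ if there is no such number.

Class 1 channels have $\eta=1$.

## III. Characterization of the Largest Feedback Gain

### A. The Multiplicative Bound

**Theorem III.1** (Multiplicative feedback gain).

**Part A.** Let $F:[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, and set $F(\infty)=\infty$. Suppose that for all $i,b,v,\nu$,
$$I(\nu,Q_i^b\otimes Q_i^v)\le F\big(I(\nu,Q_i^v)\big).\tag{10}$$
Then every strategy satisfies
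$$\frac{R(P)}{n+1}\le F\Big(\frac{J(P)}{n+1}\Big).\tag{11}$$
Consequently $\frac{C_n^{FB}}{n+1}\le F\big(\frac{C_n}{n+1}\big)$ for every $n$, and $C^{FB}\le F(C)$.

**Part B.** Every channel with $\eta<\infty$ satisfies $C_n^{FB}\le(1+\eta)C_n$. In particular, every Class 1 channel satisfies
$$C_n^{FB}\le2C_n,\qquad C^{FB}\le2C.$$

*Proof.* Part A. Assume $J(P)<\infty$. The pairs $(B_i,V_i)$ are the outputs of the channel $Q_i^b\otimes Q_i^v$, driven by the same strategy with the same $\Theta$. Applying (6) to both channels gives
$$R(P)=I(\Theta;B^n)\le I(\Theta;B^n,V^n)=\sum_{i=0}^nI(A^i;B_i,V_i|B^{i-1},V^{i-1}).\tag{12}$$

Let $j_i\triangleq I(A^i;V_i|B^{i-1},V^{i-1})$. Condition on $(B^{i-1},V^{i-1})=(b,v)$ and apply (10), with $\nu$ the conditional law of $A^i$. Averaging over $(b,v)$ by Jensen's inequality gives
$$I(A^i;B_i,V_i|B^{i-1},V^{i-1})\le F(j_i).\tag{13}$$

By (8), $V_i$ is conditionally independent of $B^{i-1}$ given $(A^i,V^{i-1})$. Therefore
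$$j_i\le I(A^i,B^{i-1};V_i|V^{i-1})=I(A^i;V_i|V^{i-1}).$$
The copy has no feedback, so the right side sums over $i$ to $J(P)$. Insert (13) into (12), and use the concavity and monotonicity of $F$, to obtain (11). The remaining claims follow from (9) and the continuity of $F$.

Part B. By (5), condition (10) holds with $F(c)=(1+\eta)c$. ∎

**Remark III.1** (Scope of the theorem).

(a) The theorem bears on the closing question of [1]. For a Class 1 channel, let $P$ solve the control problem (1). Its open-loop copy achieves $J(P)\ge C_n^{FB}/2\ge C_n/2$. Thus the control problem gives both an upper bound for (2) and an explicit input within a factor two of that bound.

(b) The coefficient $\eta$ can be finite when the output memory is not removable. Let
$$B_i=f_i(B^{i-1})+\varphi_i(A^i)+\sigma_i(B^{i-1})Z_i,$$
with independent standard Gaussian $Z_i$ and $0<\sigma_-\le\sigma_i\le\sigma_+$. Mutual information is concave in the signal-to-noise ratio for every input law [23]. Hence $\eta\le\sigma_+^2/\sigma_-^2$.

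(c) The proof allows any constraint on the law of $A^n$, but it cannot allow costs on the outputs. In the unstable Gaussian example of [1, Section IV] with a positive output weight, no open-loop input meets the constraint for large $n$.

### B. The Additive Bound

For a kernel $W$ from $\mathbb X$ to $\mathbb Y$, define
$$\Delta(W)\triangleq\sup\big\{I(U;Y')-I(U;Y)\big\}.\tag{14}$$
The supremum is over joint laws
$$\mathbf P_X(dx)\otimes W(dy|x)\otimes W(dy'|x)\otimes\mathbf P_{U|X,Y}(du|x,y)\quad\text{with } I(X;Y)<\infty.\tag{15}$$

Since $I(U;Y')\le I(X;Y')<\infty$, the difference in (14) is well defined. It suffices to consider finite-valued $U$, because fine quantization approximates $I(U;Y')$ and does not increase $I(U;Y)$. For finite alphabets, the Fenchel–Carathéodory theorem shows that $|\mathbb X||\mathbb Y|$ values suffice. Moreover,
$$I(U;Y')-I(U;Y)\le I(U;Y'|Y)\le I(X;Y'|Y).\tag{16}$$

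**Theorem III.2** (Additive feedback gain). Every Class 2 channel with noise kernel $W$ satisfies
$$C_n^{FB}\le C_n+(n+1)\Delta(W).$$

*Proof.* By (9), it suffices to show that $R(P)\le J(P)+(n+1)\Delta(W)$ when $J(P)<\infty$. Let $X_i=\varphi_i(A^i)$. Then $I(X_i;B_i)=I(X_i;V_i)\le J(P)<\infty$.

For a random vector $\xi$, let $T(\xi)$ be the relative entropy of its law with respect to the product of its marginals. The chain rule gives
$$I(X_i;B_i)=I(B^{i-1};B_i)+I(A^i;B_i|B^{i-1}),$$
and the same identity holds with $V$ in place of $B$. Summing over $i$,
$$R(P)+T(B^n)=\sum_{i=0}^nI(X_i;B_i)=J(P)+T(V^n).\tag{17}$$

Now replace the outputs by their copies one at a time. Put $U_i\triangleq(B^{i-1},V_{i+1}^n)$, and $T_i\triangleq T(B^i,V_{i+1}^n)$ for $-1\le i\le n$. Then
$$T_i=T(U_i)+I(U_i;B_i),\qquad T_{i-1}=T(U_i)+I(U_i;V_i).$$

Given $(A^n,B^n)$, the variables $V_j$ are independent with laws $W(\cdot|X_j)$. Hence $V_i$ is conditionally independent of $(B_i,U_i)$ given $X_i$, and $(X_i,B_i,V_i,U_i)$ has a law of the form (15). In particular $I(U_i;V_i)<\infty$.

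By (17), $T_n$ is finite. Downward induction on $i$ then shows that every term above is finite. Therefore
$$R(P)-J(P)=T_{-1}-T_n=\sum_{i=0}^n\big(I(U_i;V_i)-I(U_i;B_i)\big)\le(n+1)\Delta(W).\qquad∎$$

### C. Achievability of the Bounds via the Variational Equality

A strategy with large $R(P)$ and small $J(P)$ does not by itself prove a large feedback gain, because another open-loop input may do better. The next lemma excludes this by the choice of cost.

**Lemma III.1** (Realization by a transmission cost). Consider a channel on the times $0,\dots,m-1$ and a strategy with values $R$ and $J<\infty$. Repeat the channel independently in blocks of length $m$. There are periodic costs, depending only on the inputs of the current block, such that for every $\kappa>J/m$,
$$C\le\kappa,\qquad C^{FB}\ge R/m.$$
These inequalities also hold for the operational capacities.

*Proof.* Let $\Pi_i$ be the conditional law of $V_i$ given $V^{i-1}$ under the given strategy. For $0\le i<m$, define
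$$\gamma_i(a^i)\triangleq\int D\big(Q_i(\cdot|v^{i-1},a^i)\,\big\|\,\Pi_i(\cdot|v^{i-1})\big)\bigotimes_{j<i}Q_j(dv_j|v^{j-1},a^j),$$
and use these costs in every block.

Take any open-loop input that satisfies (3). Applying (7) with the kernels $\Pi_i$ in each block gives
$$I(A^n;B^n)\le\mathbf E\sum_{i=0}^n\gamma_i\le(n+1)\kappa.$$
Hence $C\le\kappa$.

By the case of equality in (7), the expected cost of the given strategy over one block is $J$. Use this strategy independently in each block. Its total cost is at most $\lceil(n+1)/m\rceil J$, which satisfies (3) for large $n$. Its directed information is at least $\lfloor(n+1)/m\rfloor R$.

For the operational claim, the map from $\Theta$ to the outputs of one block is a memoryless channel. Its mutual information is $R$ by (6), and the cost $\mathbf E[\sum_i\gamma_i\,|\,\Theta]$ has mean $J<m\kappa$. The coding theorem for memoryless channels with an input constraint [3, Chapter 7] gives every rate below $R/m$. ∎

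Let $G(W)$ be the supremum of $C^{FB}-C$ over all Class 2 channels with kernel $W$ and all constraints (3) for which $C<\infty$. Let $C_W\triangleq\sup_\nu I(\nu,W)$. Let $W_q$ denote $W$ used in parallel with a noiseless $q$-ary channel.

**Theorem III.3** (Exact additive gain).

**Part A.** If $C_W=\infty$, then $G(W)=\Delta(W)$.

**Part B.** For every kernel $W$, $\lim_{q\to\infty}G(W_q)=\Delta(W)$.

**Part C.** Let $\mathbb X$ be finite. Then $G(W)=0$ if and only if any two of the laws $W(\cdot|x)$ are equal or mutually singular.

*Proof.* Fix a law (15) in which $U$ takes values in a finite set $\mathbb U$, and suppose that
$$d\triangleq I(U;Y')-I(U;Y)=H(U|Y)-H(U|Y')>0.$$
Then $C_W>0$. The main step is to show that
$$G(W)\ge\frac{d}{1+\rho^{-1}\log|\mathbb U|}\qquad\text{for every }0<\rho<C_W.\tag{18}$$

Take $\varphi_i(a^i)=a_i$ and a block of length $N+N'$, where $N'=\lceil N\rho^{-1}\log|\mathbb U|\rceil$. The strategy has two phases.

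1. Send independent symbols $X_1,\dots,X_N$ with law $\mathbf P_X$. After observing the outputs $Y_j$, draw $U_j$ from $\mathbf P_{U|X,Y}(\cdot|X_j,Y_j)$, independently for each $j$.
2. Send $U^N$ in the remaining $N'$ uses, with a code for $W$ whose maximal error probability $\varepsilon_N$ tends to zero. Call the output $\tilde Y$.

The first phase contributes $NI(X;Y)$ to both $R$ and $J$. By Fano's inequality, the second phase contributes to $R$ the amount
$$I(U^N;\tilde Y|Y^N)\ge NH(U|Y)-\log2-\varepsilon_NN\log|\mathbb U|.$$
Its input is a function of $U^N$, so it contributes at most $NH(U|Y')$ to $J$. Hence $R-J\ge Nd-o(N)$, and Lemma III.1 gives (18).

Part A. Theorem III.2 gives $G(W)\le\Delta(W)$. For the reverse inequality, let $\rho\to\infty$ in (18) and take the supremum over $d$.

Part B. Let $D$ be the noiseless component of $W_q$. Then
$$I(U;Y',D)-I(U;Y,D)=I(U;Y'|D)-I(U;Y|D)\le\Delta(W),$$
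because the conditional law given each value of $D$ has the form (15). Hence $G(W_q)\le\Delta(W)$. Conversely, apply (18) to $W_q$, holding $D$ constant in the first phase, and use $C_{W_q}\ge\log q$.

Part C. If the laws are pairwise equal or singular, then $Y$ determines $W(\cdot|X)$ almost surely. Thus $I(X;Y'|Y)=0$, and $\Delta(W)=0$ by (16).

Otherwise, two inputs, called $0$ and $1$, have distinct output densities $w_0,w_1$ such that $w\triangleq\min(w_0,w_1)$ has integral $\mu>0$. Let $X$ be uniform on $\{0,1\}$, and let $U\in\{-1,1\}$ satisfy
$$\mathbf P(U=u|x,y)=\frac12\Big(1+u(-1)^x\frac{w(y)}{w_x(y)}\Big).$$
Summing over $x$ shows that $U$ is uniform and independent of $Y$. Given $U=u$, the density of $Y'$ is
$$\tfrac12(w_0+w_1)+\tfrac12u\mu(w_0-w_1),$$
which depends on $u$. Hence $d>0$, and (18) gives $G(W)>0$. ∎

Part C determines the scope of Shannon's remark. It holds for all input memories and costs exactly when the kernel is noiseless up to merging identical inputs and discarding irrelevant output randomness.

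**Theorem III.4** (Optimality of the multiplicative constants).

**Part A.** For every $L\ge1$ and $\varepsilon>0$, there is a time-invariant finite-alphabet channel $Q(b_i|a_{i-L}^i)$, with no cost, for which
$$\frac{C^{FB}}{C}\ge\frac{2(L+1)}{L+2}-\varepsilon.$$

**Part B.** For every $\eta\in[1,\infty)$, the supremum of $C^{FB}/C$ over channels with coefficient $\eta$ and constraints with $0<C<\infty$ equals $1+\eta$.

*Proof.* Part A. Take $q\ge3$ input letters. Let $r_i$ be the number of consecutive inputs immediately before $a_i$ that equal $a_i$, capped at $L$, with $r_0=0$. The output equals $a_i$ with probability $1/(L+1-r_i)$, and is erased otherwise. If a letter is repeated, its first reception is then uniformly distributed over the first $L+1$ positions of the run.

With feedback, repeat each letter until it is received, and then send one of the other $q-1$ letters. A letter takes $(L+2)/2$ uses on average. The law of large numbers gives
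$$C^{FB}\ge\frac{2\log(q-1)}{L+2}.$$

Without feedback, a run of length $\ell$ is received at least once with probability at most $\ell/(L+1)$. The output is determined by the run boundaries, the erasure pattern and the letters of the received runs. Hence
$$C_n\le\sup H(B^n)\le(n+1)\Big(2\log2+\frac{\log q}{L+1}\Big).$$
Also $C>0$ by Theorem III.1. Let $q\to\infty$.

Part B. Use a block with times $0,\dots,L$ and inputs $\{0,1,\dots,q\}$. The first output $B_0$ equals $1$ with probability $\varepsilon$, and $0$ otherwise, regardless of the input. Each later input is received with probability $\eta p<1$ if $B_0=1$, and with probability $p$ if $B_0=0$. Otherwise it is erased. The mutual information of an erasure kernel is the reception probability times the input entropy, so the coefficient of this channel is $\eta$.

If $B_0=0$, send zeros throughout. If $B_0=1$, send a uniform letter $M\in\{1,\dots,q\}$ until it is received, and zeros afterwards. Then
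$$R\ge\varepsilon\big(1-(1-\eta p)^L\big)\log q.$$

Given $B_0=1$ and $V_0=0$, the copy receives $M$ with probability at most
$$\frac{p}{1-(1-p)(1-\eta p)}=\frac1{1+\eta-\eta p}.$$
The number $\tau$ of nonzero inputs and the erasure pattern of the copy are jointly independent of $M$. Therefore
$$J\le H(\tau)+I(M;V^L|\tau)\le\log(L+1)+\varepsilon\Big(\varepsilon+\frac1{1+\eta-\eta p}\Big)\log q.$$
Let $q\to\infty$, then $L\to\infty$, and then $\varepsilon,p\to0$. The resulting lower bound on $R/J$ tends to $1+\eta$. Lemma III.1 and Theorem III.1 complete the proof. ∎

## IV. Application Examples: Erasure, Gaussian and Regular Noise Kernels

In this section $W$ is fixed, and the maps $\varphi_i$ and the costs are arbitrary. Condition (10) becomes the single-letter inequality $I(X;Y,Y')\le F(I(X;Y))$.

### A. Erasure Noise

**Theorem IV.1** (Erasure kernels). Let $W$ be a finite-alphabet erasure kernel with erasure probability $\delta\in(0,1)$. Every Class 2 channel with kernel $W$ satisfies $C^{FB}\le(1+\delta)C$. The constant is optimal, even for the binary erasure kernel.

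*Proof.* Here $I(X;Y)=(1-\delta)H(X)$ and $I(X;Y,Y')=(1-\delta^2)H(X)$. Theorem III.1 applies with $F(c)=(1+\delta)c$.

For optimality, use a block of $L$ frames, each of $q$ binary symbols. Choose a position $M$ uniformly from $\{1,\dots,q\}$. In each frame send a single one, at position $M$, until that one is received. Send zeros afterwards. Then $R\ge(1-\delta^L)\log q$.

Let $\tau\le L$ be the number of frames containing a one. It is a truncated geometric variable, independent of $M$. The copy sees a one with probability $\mathbf E(1-\delta^\tau)\le1/(1+\delta)$.

Condition on $\tau$, and suppose the copy sees no one. Its posterior for $M$ is uniform over the positions erased in all of the first $\tau$ frames. Their number is $1+\mathrm{Bin}(q-1,\delta^\tau)$, whose expected reciprocal is at most $1/(q\delta^\tau)$. By Jensen's inequality, the expected information about $M$ in this case is at most $L\log(1/\delta)$. Hence
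$$J\le\log L+L\log\frac1\delta+\frac{\log q}{1+\delta}.$$
Let $q\to\infty$ and then $L\to\infty$, and apply Lemma III.1. ∎

### B. Gaussian Noise

The next theorem contains both inequalities in (4). It also covers finite constellations, peak constraints and nonlinear intersymbol interference.

**Theorem IV.2** (Gaussian kernel). Let $W(\cdot|x)=N(x,1)$, and put
$$F(c)\triangleq\tfrac12\log(2e^{2c}-1).$$

**Part A.** Every Class 2 channel with kernel $W$ satisfies $C^{FB}\le F(C)$.

**Part B.** For all $c,\varepsilon>0$, there is a cost constraint for which $C\le c+\varepsilon$ and $C^{FB}\ge F(c)-\varepsilon$. In particular, $G(W)=\Delta(W)=\frac12\log2$.

*Proof.* Part A. Let $I_1=I(X;Y)<\infty$ and $I_2=I(X;Y,Y')$. The average $\bar Y=(Y+Y')/2$ is a sufficient statistic, and its noise has variance $\frac12$. Also, $Y$ is $\bar Y$ plus independent Gaussian noise of variance $\frac12$. The entropy power inequality gives $e^{2h(Y)}\ge e^{2h(\bar Y)}+\pi e$, that is,
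$$2e^{2I_1}\ge e^{2I_2}+1.$$
Thus $I_2\le F(I_1)$. Since $F'(c)=2/(2-e^{-2c})$ is positive and decreasing, Theorem III.1 applies.

Part B. Put $s=e^{2c}-1$, $\beta=\sqrt{1+2s}$ and $g=s/(1+2s)$. Use the linear strategy
$$A_0\sim N(0,s),\qquad A_{i+1}=\beta(A_i-gB_i),\qquad B_i=A_i+Z_i.\tag{19}$$
This is a recursion of Schalkwijk–Kailath type [24], with the gain appropriate to a receiver that has two outputs.

Suppose $\mathrm{Var}(A_i|V^{i-1})=s$, as is true for $i=0$. Then $\mathrm{Var}(A_i|V^i)=s/(1+s)$. Since $Z_i$ is independent of $(A_i,V^i)$,
$$\mathrm{Var}(A_{i+1}|V^i)=\beta^2\Big((1-g)^2\frac s{1+s}+g^2\Big)=s.$$
Over a block of length $m$, therefore, $J=\frac m2\log(1+s)=mc$.

For the output that is fed back, the variances $s_i\triangleq\mathrm{Var}(A_i|B^{i-1})$ satisfy $s_0=s$ and
$$s_{i+1}=\frac{\beta^2s_i}{1+s_i}.$$
They increase to $2s$. Hence $R/m\to\frac12\log(1+2s)=F(c)$, and Lemma III.1 gives the required cost.

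Finally, $\sup_c(F(c)-c)=\frac12\log2$, and Theorem III.3 identifies this value with $\Delta(W)$. ∎

**Remark IV.1** (Other additive noise). Let $Y=X+Z$, where $Z$ has finite differential entropy, and let $Z'$ be an independent copy of $Z$. By (16),
$$\Delta(W)\le h(Z-Z')-h(Z).$$
Cover and Zhang [25] proved that $h(Z+Z')\le h(Z)+\log2$ for log-concave densities. For symmetric log-concave noise, such as uniform or Laplace noise, feedback therefore adds at most one bit, whatever the input memory and constraints.

### C. Regular Kernels

Call $W$ *regular* if it has inputs $x_\theta$, for $\theta$ near zero, such that the family $W(\cdot|x_\theta)$ is differentiable in quadratic mean at $\theta=0$ with positive Fisher information. Additive noise with finite Fisher information and the Poisson kernel are examples.

**Theorem IV.3** (The factor two for regular kernels). If $W$ is regular, the supremum of $C^{FB}/C$ over Class 2 channels with kernel $W$ and constraints with $0<C<\infty$ equals $2$.

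*Proof.* The upper bound is Theorem III.1. Fix $\lambda\in(1,2)$. By Lemma III.1, it suffices to find a block strategy for $W$ with $R>\lambda J$.

*A Gaussian strategy with finitely many inputs.* For small $s$ and large $m$, the strategy (19) satisfies $R>\lambda J$. Modify it by rounding $A_0$, and each value of the recursion, to the nearest point of $\{j/k:|j|\le k^2\}$.

With the noise held fixed, the modified inputs and outputs converge to the original ones in $L^2$ as $k\to\infty$. The modified value of $J$ is at most $\frac12\log\det(I+\mathrm{Cov}(A^{m-1}))$, which converges to the original $J$. The value $R=I(A_0;B^{m-1})$ is lower semicontinuous under weak convergence. Hence $R>\lambda J$ for some finite $k$. Fix this $k$.

*Emulation by $W$.* Rescale $\theta$ so that the Fisher information is one. For $N$ independent outputs, let $S$ be the sum of their scores at $\theta=0$, divided by $\sqrt N$. Local asymptotic normality and Le Cam's lemmas [26, Chapters 6 and 7] give two facts for fixed $a,a'$, under the parameter $a/\sqrt N$:

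- $S$ converges in law to $N(a,1)$.
- The log-likelihood ratio of $a'/\sqrt N$ against $0$ is $a'S-a'^2/2+o_{\mathbf P}(1)$.

Replace the Gaussian channel use with input $A_i$ by $N$ uses of $W$ with input $x_{A_i/\sqrt N}$. In the rounded recursion, replace $B_i$ by the corresponding statistic $S_i$. Let $S_i'$ be the same statistic for the copy.

The inputs take finitely many values, and the rounding boundaries have probability zero in the limit. By the first fact and induction on $i$, the law of $(A^{m-1},S^{m-1},S'^{\,m-1})$ converges to that of $(A^{m-1},B^{m-1},V^{m-1})$ in the Gaussian model. The directed information $R_N$ is at least $I(A_0;S^{m-1})$. Thus $\liminf_NR_N\ge R$.

By the second fact, the posterior of $A^{m-1}$ given all outputs of the copy converges in law to the Gaussian posterior. Entropy is bounded and continuous on a finite simplex, so $J_N\to J$. Hence $R_N>\lambda J_N$ for large $N$. ∎

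## V. Conclusion

When the memory of a channel and its cost lies in the inputs, feedback at most doubles capacity. Memory in the outputs changes the optimal factor to $1+\eta$. The additive gain is bounded by the single-letter quantity $\Delta(W)$, which is exact for kernels of infinite capacity. The two classical Gaussian bounds are special cases of these results.

Some questions are not settled here. For a fixed kernel of finite capacity, such as the binary symmetric kernel, the results show that feedback can help, but in general they determine neither $G(W)$ nor the largest ratio $C^{FB}/C$. It is also not determined whether additive-noise multiple-access channels with arbitrary input constraints admit a factor independent of the number of transmitters.
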